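\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\end{trivlist}}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Frac}{\operatorname{Frac}}
\def\phi{\varphi}

\begin{document}

\title{Absorbing and Recognizing Transcendentals in Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We build a computable field $F$ that is isomorphic to $F(x,y)$ but not to $F(x)$,
and we determine all the possibilities for the numbers of indeterminates that a field
can absorb. We then show that three properties of computable fields are
$\Sigma^1_1$-complete: absorbing an indeterminate, being a simple transcendental
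extension of some subfield, and embedding into $\Q(z_0,z_1,\ldots)$.
The index set of $\Q(z_0,z_1,\ldots)$ itself is $\Pi^0_4$-hard, and this field has
a computable copy in which every pure transcendence basis computes $\bfz''$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Metakides and Nerode showed in \cite{MN79} that a computable field can lack a
computable transcendence basis. Kalimullin, Miller, and Schoutens showed in
\cite{KMS19} that this defect can persist in every computable copy of the field.
Results of this kind have a low ceiling, however. Algebraic independence is a
$\Pi^0_1$ relation, so $\bfz'$ always computes a basis, and the size of the basis
is an invariant of the field.

A basis describes a field only up to an algebraic extension. One often wants more:
a \emph{pure} transcendence basis, meaning one that generates the field, or at least
an element $t$ that \emph{splits off}, in the sense that $F=E(t)$ for a subfield $E$
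over which $t$ is transcendental. This article shows that the stronger notions behave
very differently. The elements that split off cannot be counted, and no Borel
condition detects whether there are any.

The first of these claims is purely algebraic. For $\kappa\leq\omega$, write
$F^{[\kappa]}$ for the field of rational functions over $F$ in $\kappa$
indeterminates, and say that $F$ \emph{absorbs} $\kappa$ if $F\cong F^{[\kappa]}$.
Rickard asked in \cite{R15} whether a field can absorb $2$ without absorbing $1$.
This is a version for fields of the first test problem of Kaplansky \cite{K54}.
Eklof and Shelah \cite{ES87} gave analogous examples among uncountable abelian groups,
and Gowers and Maurey \cite{GM97} among Banach spaces, but we know of no earlier
example among fields. There is one evident restriction.

\begin{lemma}
\label{lemma:absorb}
The set of those $\kappa\leq\omega$ that a field $F$ absorbs is either all of
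$\omega+1$ or the set of finite multiples of some $n\in\omega$.
\end{lemma}
\begin{pf}
If $F$ absorbs $\omega$, then
$F^{[\kappa]}\cong(F^{[\omega]})^{[\kappa]}\cong F^{[\omega]}\cong F$ for every
$\kappa\leq\omega$. Otherwise the set lies within $\omega$. It is closed under sums,
and also under nonnegative differences, since if $F$ absorbs both $k$ and $k+l$, then
$F\cong(F^{[k]})^{[l]}\cong F^{[l]}$.
\qed\end{pf}

In Section \ref{sec:absorb} we prove that every set allowed by this lemma occurs,
already for computable fields. In particular, Rickard's question has a positive answer.
The examples are \emph{locally rational}: each finite subset lies in a purely
transcendental extension of $\Q$ inside the field. They are made from chains of curves,
which we introduce in Section \ref{sec:chains}.

Section \ref{sec:bases} applies the same chains to the field
$$K=\Q(z_0,z_1,\ldots).$$
We show that in a computable copy of $K$, the least degree of a pure transcendence
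basis can be any c.e.\ degree, or any degree c.e.\ in and above $\bfz'$, and that the
index set of $K$ is $\Pi^0_4$-hard. The corresponding problems for the free group of
infinite rank were solved in \cite{C12,MW12}, where the index set is
$\Pi^0_4$-complete. For $K$ we fall short of a full solution: our matching upper
bounds depend on a geometric hypothesis that we cannot decide.

The results of Section \ref{sec:trees} are exact. It is $\Sigma^1_1$-complete to decide
whether some element of a computable field splits off, whether the field absorbs an
indeterminate, and whether it embeds into $K$. So none of these properties has a
description simpler than its definition.

Fields have characteristic $0$ everywhere below, and ``transcendental'' by itself means
transcendental over $\Q$. We follow \cite{AK00} for computable structure theory.
We will also use \cite[Lemma 1]{KMS19}, which states that in a computable field,
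a transcendence basis that is c.e.\ in a degree $\bfd$ is $\bfd$-computable.

\section{Chains of Curves}
\label{sec:chains}

We begin from a classical fact, which is proven in Section 2 of \cite{KMS19} and
underlies the constructions there.

\begin{proposition}
\label{prop:genus}
If a curve over a field $M$ has positive genus, then each of its points with
coordinates in a purely transcendental extension of $M$ has coordinates in $M$.
\end{proposition}

In \cite{KMS19} the curves are defined over $\Q$, so the resulting fields are far from
rational. We will instead use a family of curves whose total space is a rational
surface, and then iterate, taking a coordinate on each curve as the parameter of the
next. The model for this is Higman's group \cite{H51}, which is locally free but not free.

Call a polynomial $h(x,X)=P(X)+xQ(X)$, with $P,Q\in\Q[X]$ and $Q\neq0$, a \emph{link}
if it is squarefree of degree at least $3$ as a polynomial in $X$ over $\Q(x)$.
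For a transcendental element $a$ of any field $M$, the equation $Y^2=h(a,X)$ then
defines a geometrically integral curve of positive genus over $M$.

\begin{definition}
\label{defn:chain}
Given links $h_0,h_1,\ldots$, let $F_0=\Q(x_0)$ and $F_{m+1}=F_m(x_{m+1},y_m)$,
where each $x_{m+1}$ is transcendental over $F_m$ and
$$y_m^2=h_m(x_m,x_{m+1}).$$
The union $F$ of the fields $F_m$ is the \emph{chain field} of these links.
\end{definition}

Thus $F_{m+1}$ is the function field of a curve over $F_m$, and $x_0,x_1,\ldots$
is a transcendence basis for $F$. A computable sequence of links gives a computable
field, in which this basis is computable.

\begin{lemma}
\label{lemma:chain}
In any chain field, the following hold for all $m$.
\begin{enumerate}
\item The elements $y_0,\ldots,y_{m-1},x_m$ form a pure transcendence basis for $F_m$.
\item If $F_m$ lies within a purely transcendental extension of a field $M$,
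and $x_0\in M$, then $F_m\subseteq M$.
\end{enumerate}
\end{lemma}
\begin{pf}
Each link is linear in its first variable, so $x_i\in\Q(x_{i+1},y_i)$. Hence the
$m+1$ elements in (1) generate $F_m$, which has transcendence degree $m+1$.
For (2), if $x_i\in M$ and $i<m$, then $(x_{i+1},y_i)$ lies on a curve of positive
genus over $M$, so its coordinates are in $M$ by Proposition \ref{prop:genus}.
\qed\end{pf}

By (1), a chain field is locally rational. By (2), it is not purely transcendental,
since $x_0$ would involve only finitely many elements of a pure basis.

\section{Absorbing Transcendentals}
\label{sec:absorb}

We now choose links that can be told apart by the isomorphism types of their curves.
Fix five-element sets $R_j=\{0,1,2,3,r_j\}\subseteq\Z$, for $j\in\omega$, no two of
which are equivalent under the action of $\PGL_2(\Q)$ on the projective line.
Such a transformation is determined by the preimages of $0$, $1$, and $2$, so each
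$R_j$ rules out only finitely many later choices, and we can choose the $r_j$
computably. For transcendental $a$, let $C_j(a)$ be the curve
$$Y^2=(X-a)\prod_{r\in R_j}(X-r).$$
It has genus $2$, and its right-hand side is a link evaluated at $a$.
The next lemma plays the same role as the rigidity of the curves in \cite{MPSS18}.

\begin{lemma}
\label{lemma:rigid}
Let $a,b\in M$ be transcendental, and let $M(u,v)$ be the function field of $C_i(b)$
over $M$, with $u$ and $v$ its coordinate functions. Suppose that $(u',v')$ is a point
of $C_j(a)$ with coordinates in $M(u,v)$, not both in $M$. Then $i=j$,
$\Q(a)=\Q(b)$, and $\Q(u')=\Q(u)$.
\end{lemma}
\begin{pf}
The point defines a nonconstant map over $M$ between two curves of genus $2$.
By the Riemann--Hurwitz formula it has degree $1$, so $M(u',v')=M(u,v)$. Both $M(u)$
and $M(u')$ are then the subfield generated by the ratios of regular differentials.
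Hence $u'=\mu(u)$ for some $\mu\in\PGL_2(M)$, and $\mu$ carries the branch set
$R_i\cup\{b\}$ onto the branch set $R_j\cup\{a\}$.

At least four elements of $R_i$ must go into $R_j$, so $\mu\in\PGL_2(\Q)$.
Therefore $\mu(b)=a$ and $\mu(R_i)=R_j$, and the conclusions follow.
\qed\end{pf}

For $s\in\omega^\omega$, let $F_s$ now denote the chain field whose $m$-th curve is
$C_{s(m)}(x_m)$. We can classify these fields together with all their purely
transcendental extensions of finite degree.

\begin{theorem}
\label{thm:classify}
Let $s,s'\in\omega^\omega$, $k<\omega$, and $k'\leq\omega$. Then
$F_s^{[k]}\cong F_{s'}^{[k']}$ if and only if there are $j,m\in\omega$ such that
$$j+k=m+k'\qquad\text{and}\qquad s(j+i)=s'(m+i)\ \text{ for all }i.$$
In particular, no such isomorphism exists when $k'=\omega$.
\end{theorem}
\begin{pf}
The \emph{tail} $\Q(x_j,y_j,x_{j+1},y_{j+1},\ldots)$ of $F_s$ is the chain field of the
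sequence $s(j),s(j+1),\ldots$. Over this tail, $F_s$ has transcendence degree $j$ and is
generated by $y_0,\ldots,y_{j-1}$. So $F_s^{[k]}$ is purely transcendental of degree $j+k$
over the tail. If $j$ and $m$ are as in the statement, then the two fields are purely
transcendental extensions, of equal degree, of isomorphic tails.

For the converse, let $\phi$ be an isomorphism from $G=F_s^{[k]}$ onto
$G'=F_{s'}^{[k']}$. Let $G_j$ be the subfield of $G$ generated by the $k$ new
indeterminates and $y_0,\ldots,y_{j-1},x_j$, and define $G'_m$ likewise, using primes for
the generators of $F_{s'}$. We need two facts: $G'_{m+1}$ is the function field of
$C_{s'(m)}(x'_m)$ over $G'_m$, and $G'_m$ is purely transcendental over $\Q(x'_m)$.

First we find a place where the two chains meet. Since $G_j$ is finitely generated,
there is a least $\nu(j)$ with $\phi(G_j)\subseteq G'_{\nu(j)}$. The function $\nu$ is
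nondecreasing, and it is unbounded because $\phi$ is onto. Fix $j$ with
$\nu(j+1)>\nu(j)$, and set $m=\nu(j+1)-1$. Then $\phi(G_j)\subseteq G'_m$, while the point
$(\phi(x_{j+1}),\phi(y_j))$ of $C_{s(j)}(\phi(x_j))$ is defined over $G'_{m+1}$ but not
over $G'_m$. Lemma \ref{lemma:rigid} gives $\Q(\phi(x_j))=\Q(x'_m)$.

Next we show that the chains stay together. Suppose inductively that
$\Q(a)=\Q(x'_{m+i})$, where $a=\phi(x_{j+i})$. Consider the point
$$\pi=(\phi(x_{j+i+1}),\phi(y_{j+i}))$$
of $C_{s(j+i)}(a)$. Its first coordinate is transcendental over $\Q(a)$, and $G'_{m+i}$
is purely transcendental over $\Q(a)$. By Proposition \ref{prop:genus}, $\pi$ is not
defined over $G'_{m+i}$. So for some $l\geq m+i$, it is defined over $G'_{l+1}$ but not
over $G'_l$. Lemma \ref{lemma:rigid}, with $M=G'_l$, now yields
$$s(j+i)=s'(l),\qquad \Q(a)=\Q(x'_l),\qquad \Q(\phi(x_{j+i+1}))=\Q(x'_{l+1}).$$
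The elements $x'_0,x'_1,\ldots$ are algebraically independent, so the middle equation
forces $l=m+i$. This completes the induction.

Thus $s(j+i)=s'(m+i)$ for all $i$, and $\phi$ maps $\Q(x_j,x_{j+1},\ldots)$ onto
$\Q(x'_m,x'_{m+1},\ldots)$. The transcendence degrees of $G$ and $G'$ over these subfields
are $j+k$ and $m+k'$, so these two must be equal.
\qed\end{pf}

\begin{theorem}
\label{thm:absorb}
Each set listed in Lemma \ref{lemma:absorb} is the set of those $\kappa\leq\omega$ absorbed
by some computable, locally rational field. In particular, there is a computable field $F$ with
$$F\cong F(x,y)\qquad\text{and}\qquad F\not\cong F(x).$$
\end{theorem}
\begin{pf}
The fields $K$ and $\Q$ realize $\omega+1$ and $\{0\}$. For $n\geq1$, let $s(i)$ be the
remainder of $i$ modulo $n$. The tails of $s$ at $j$ and at $m$ agree just if
$j\equiv m\pmod n$. By Theorem \ref{thm:classify}, $F_s$ absorbs $\kappa$ just if $\kappa$
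is a finite multiple of $n$.
\qed\end{pf}

The case $n=1$ already shows that a countable field can absorb one indeterminate without
absorbing infinitely many. The case $n=2$ defeats the analogues of Kaplansky's first two
test problems at once.

\begin{corollary}
There are non-isomorphic computable fields $F$ and $G$ such that each is isomorphic to a
simple transcendental extension of the other, and
$\Frac(F\otimes_\Q F)\cong\Frac(G\otimes_\Q G)$.
\end{corollary}
\begin{pf}
Let $F$ absorb $2$ but not $1$, and let $G=F(x)$. Then $G(y)\cong F$, and
$\Frac(G\otimes G)\cong\Frac(F(x,y)\otimes F)\cong\Frac(F\otimes F)$.
\qed\end{pf}

\section{Degrees of Pure Transcendence Bases}
\label{sec:bases}

A chain that stops after finitely many links gives a purely transcendental field, and
Lemma \ref{lemma:chain} lets a pure basis bound its length. To code information into that
length, we would like to be able to retract links after adding them. The constructions of
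\cite{KMS19} turn a transcendental into a rational number late in the process. We can do
the same to a point on a curve, provided that the curve has infinitely many rational points.

In this section every link is $X^3+xX+1$. The point $P=(0,1)$ on the elliptic curve
$Y^2=X^3+xX+1$ has infinite order over $\Q(x)$. Indeed, at $x=1$ the point $2P$ has first
coordinate $\frac14$, so $P$ is not torsion there, by the Nagell--Lutz theorem.

Let $M$ be the fraction field of the tensor product over $\Q$ of countably many copies of
this chain field. It is computable, with generators $x_{n,i}$ and $y_{n,i}$ from the $n$-th
copy. For $L:\omega\to\omega+1$, let $M_L$ be the subfield generated by all $x_{n,0}$ and
all $x_{n,i+1}$ and $y_{n,i}$ with $i<L(n)$. By a \emph{length function} we mean a function
$\omega\to\omega$ of finite support. These are compared pointwise.

\begin{lemma}
\label{lemma:cut}
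Given length functions $\lambda'\leq\lambda$ and a finite set $A\subseteq M_\lambda$, we can
compute an injection $\theta:A\to M_{\lambda'}$ such that:
\begin{itemize}
\item $\theta$ preserves all equations $a+b=c$ and $ab=c$ among elements of $A$;
\item $\theta$ fixes each element of $A\cap M_{\lambda'}$; and
\item $\theta(A\cap M_\nu)\subseteq M_{\min(\nu,\lambda')}$ for every $\nu\leq\lambda$.
\end{itemize}
\end{lemma}
\begin{pf}
By composing maps, we may assume that $\lambda'$ differs from $\lambda$ at only one $n$,
where $\lambda'(n)=i$ and $\lambda(n)=i+1$. Then $M_\lambda$ is the function field over
$M_{\lambda'}$ of $Y^2=X^3+x_{n,i}X+1$. For all but finitely many $k$, the elements of $A$
are regular at the point $kP$ and take distinct values there. Search for such a $k$, and let
$\theta$ be evaluation at $kP$. The first two items are clear.

For the third, if $\nu(n)\leq i$, then $M_\nu\subseteq M_{\lambda'}$ and $\theta$ fixes the
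elements in question. Otherwise $M_\nu$ is the function field of the same curve over
$M_{\min(\nu,\lambda')}$, and $kP$ is defined over that smaller field.
\qed\end{pf}

\begin{proposition}
\label{prop:liminf}
Let $\ell_0,\ell_1,\ldots$ be a uniformly computable sequence of length functions, with
$\ell_s(n)=0$ for $n>s$, and set $L(n)=\liminf_s\ell_s(n)$. Then we can uniformly build
a computable field $F$ and a $\bfz'$-computable isomorphism $g:F\to M_L$ for which
$n\mapsto g^{-1}(x_{n,0})$ is computable. If $\ell_s\leq\ell_{s+1}$ for all $s$, then
$g$ is computable.
\end{proposition}
\begin{pf}
We build injections $g_s:D_s\to M_{\ell_s}$ on finite initial segments $D_s$ of $\omega$,
starting with $D_0=\emptyset$. Fix an enumeration of all pairs $(w,\nu)$ in which $\nu$ is a
length function and $w\in M_\nu$.

At stage $s+1$, apply Lemma \ref{lemma:cut} to the range of $g_s$, with $\lambda=\ell_s$ and
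$\lambda'=\min(\ell_s,\ell_{s+1})$, and let $g_{s+1}=\theta\circ g_s$ on $D_s$.
Then extend $g_{s+1}$ injectively until its range contains the sum and product of any two
elements of $g_{s+1}(D_s)$, and also each $w$ that appears among the first $s$ pairs $(w,\nu)$
with $\nu\leq\ell_{s+1}$. Declare $a+b=c$ in $F$ if $g_s(a)+g_s(b)=g_s(c)$ at some stage,
and similarly for products. Such equations persist at later stages, so these operations are
well defined, total, and computable.

Suppose that $d$ enters the domain at stage $s_0$, and for $s\geq s_0$ let $\nu_s$ be the
minimum of $\ell_{s_0},\ldots,\ell_s$. By Lemma \ref{lemma:cut}, $g_s(d)\in M_{\nu_s}$, and
$g_{s+1}(d)=g_s(d)$ whenever $\nu_{s+1}=\nu_s$. A nonincreasing sequence of length functions
is eventually constant, and the limit of this one is $\leq L$. So $g(d)=\lim_s g_s(d)$ exists
and lies in $M_L$. The map $g$ is injective and preserves the operations.

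Each $w\in M_L$ lies in $M_\nu$ for some length function $\nu\leq L$, and $\nu\leq\ell_s$ for
all large $s$. So $w$ eventually enters the range and is never moved again. Thus $g$ is onto.
The elements $x_{n,0}$ are never moved at all, so we can compute their preimages.
If the sequence $\ell_s$ is nondecreasing, then no element is ever moved.
\qed\end{pf}

Now let $R(n,m)$ be any $\Pi^0_2$ relation. There is a computable relation that holds of
$(n,m,s)$ for infinitely many $s$ just if $R(n,m)$ holds. For $n\leq s$, let $\ell_s(n)$ be the
least $m<s$ for which it holds at $(n,m,s)$, or $s$ if there is none. Then $L(n)$ is the least
$m$ with $R(n,m)$, or $\omega$ if there is none. Proposition \ref{prop:liminf} therefore applies
to every function $L$ of this form.

\begin{lemma}
\label{lemma:bound}
$M_L\cong K$ if and only if every $L(n)$ is finite. Moreover, if $B$ is a pure basis for $M_L$,
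and $x_{n,0}\in\Q(B_0)$ with $B_0\subseteq B$ finite, then $L(n)<|B_0|$.
\end{lemma}
\begin{pf}
If every $L(n)$ is finite, then Lemma \ref{lemma:chain}(1) shows that the elements $x_{n,L(n)}$
and $y_{n,i}$ with $i<L(n)$ form a pure basis. Conversely, given $B$ and $B_0$,
Lemma \ref{lemma:chain}(2) puts every $x_{n,i}$ with $i\leq L(n)$ into $\Q(B_0)$.
These elements are algebraically independent.
\qed\end{pf}

\begin{theorem}
\label{thm:degrees}
Let $\bfc$ be either a c.e.\ degree or a degree c.e.\ in and above $\bfz'$. Then $K$ has a
computable copy $F$ in which the degrees of the pure transcendence bases are exactly the degrees
$\geq\bfc$. If $\bfc$ is c.e., then $F$ can also be given a computable transcendence basis.
\end{theorem}
\begin{pf}
In the first case, fix a c.e.\ set $S\in\bfc$ with a computable enumeration. For $n\leq s$, let
$\ell_s(n)$ be the last stage $\leq s$ at which a number below $n$ entered $S$, or $0$ if there is
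none. This sequence is nondecreasing, so $g$ is computable. The preimages of the $x_{n,i}$ with
$i\leq L(n)$ form a c.e.\ transcendence basis, hence a computable one.

In the second case, fix $S\in\bfc$ with a $\bfz'$-computable enumeration, and a computable
enumeration of $\emptyset'$. Let $R(n,m)$ say that both enumerations have settled below $n$ by
stage $m$. This is a $\Pi^0_2$ relation, and we let $L(n)$ be the least such $m$.

In both cases $L$ is finite-valued, $\bfc$ computes $L$ and $g$, and every function that
majorizes $L$ computes $S$. (In the second case it first computes $\emptyset'$, and then $S$.)
Let $F$ be given by Proposition \ref{prop:liminf}. From a pure basis $B$ of $F$ we can find,
for each $n$, a finite $B_0\subseteq B$ with $g^{-1}(x_{n,0})\in\Q(B_0)$.
By Lemma \ref{lemma:bound}, $B$ computes a function majorizing $L$, so $\deg B\geq\bfc$.

Conversely, $\bfc$ computes a list $b_0,b_1,\ldots$, without repetitions, of the pure basis
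described in Lemma \ref{lemma:bound}. Given a set $X$ of degree $\bfd\geq\bfc$, the set
$B=\set{b_i+X(i)}{i\in\omega}$ is a pure basis that is $\bfd$-c.e., hence $\bfd$-computable.
It computes $\bfc$, as we have just seen, so it computes the list of the $b_i$.
Since $i\in X$ just if $b_i\notin B$, it has degree $\bfd$.
\qed\end{pf}

\begin{corollary}
\label{cor:Pi4}
$K$ is not $\Delta^0_2$-categorical, and the set of indices of computable copies of $K$ is
$\Pi^0_4$-hard.
\end{corollary}
\begin{pf}
Take $\bfc=\bfz''$ in Theorem \ref{thm:degrees}. Any isomorphism from the standard copy of $K$
onto $F$ computes a pure basis of $F$, and so computes $\bfz''$. Next, write a given $\Pi^0_4$
set as $\set{e}{\forall n\,\exists m\,R_e(n,m)}$, with $R_e$ uniformly $\Pi^0_2$. The field built
from $R_e$ is isomorphic to $K$ just if $e$ lies in this set, by Lemma \ref{lemma:bound}.
\qed\end{pf}

We have no unconditional upper bound for this index set below $\Sigma^1_1$. We can say what an
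improvement of the lower bounds would require. Following Saltman \cite{S84}, the function field
$E$ of a variety $Y$ over a field $k$ is \emph{retract rational} over $k$ if some rational map from
an affine space to $Y$, defined over $k$, sends an $E$-point of its domain to the generic point of $Y$.

\begin{proposition}
\label{prop:upper}
Suppose that $E^{[\omega]}$ is purely transcendental over $k$ whenever $k=\Q^{[n]}$ for some finite
$n$ and $E$ is retract rational over $k$. Then every computable copy of $K$ has a
$\bfz''$-computable pure basis, and the index set of $K$ is $\Pi^0_4$-complete.
\end{proposition}
\begin{pf}
Let $\psi(\bar a)$ say that $\bar a$ is algebraically independent and that, whenever a tuple $\bar b$
is a generic point of an affine variety $Y$ over $\Q(\bar a)$, there are a tuple $\bar c$ and a
rational map $\rho$ over $\Q(\bar a)$, from an affine space to $Y$, with $\rho(\bar c)=\bar b$.
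Genericity is $\Pi_1$, and the varieties and maps can be listed effectively, so $\psi$ is a
computable $\Pi_2$ formula.

If $\bar a$ is part of a pure basis for $K$, then $\psi(\bar a)$ holds, with $\bar c$ drawn from the
rest of the basis. Conversely, suppose that $\psi(\bar a)$ holds in $K$. Choose
$\bar b=(z_0,\ldots,z_N)$ so that $E=\Q(\bar b)$ contains $\bar a$, and take the resulting $\rho$ and
$\bar c$. Substituting suitable rational numbers for the $z_i$ with $i>N$ moves $\bar c$ into $E$ and
keeps $\rho(\bar c)=\bar b$. So $E$ is retract rational over $\Q(\bar a)$. By hypothesis,
$K=E^{[\omega]}$ is purely transcendental over $\Q(\bar a)$.

Thus $\psi$ defines the orbit of $(z_0,\ldots,z_{n-1})$ for each length $n$. The formulas
$\exists\bar a\,(\psi(\bar a)\ \&\ \bar b=\bar r(\bar a))$, for tuples $\bar r$ of rational functions
over $\Q$, form a c.e.\ Scott family of computable $\Sigma_3$ formulas without parameters. A computable
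structure with such a family is $\Delta^0_3$-categorical \cite{AK00} and has a computable $\Pi_4$ Scott
sentence \cite{AKM20}. With Corollary \ref{cor:Pi4}, this gives both conclusions.
\qed\end{pf}

\section{Subfields and Simple Extensions}
\label{sec:trees}

Our last two theorems reduce the existence of a path through a tree to properties of fields.
Recall that the set of indices of computable trees $T\subseteq\omega^{<\omega}$ with an infinite path
is $\Sigma^1_1$-complete, and that some such tree has a path but no hyperarithmetic path.
For a nonempty tree $T$, let
$$T^*=\set{\sigma\in\omega^{<\omega}}{(\exists\tau\in T)\,
[\,|\tau|=|\sigma|\ \&\ (\forall i<|\sigma|)\ \tau(i)\leq\sigma(i)\,]}.$$
This tree is computable from $T$. If $f$ is a path through $T$, then $T^*$ contains every $\sigma$ with
$\sigma(i)\geq f(i)$ for all $i<|\sigma|$. If $h$ is a path through $T^*$, then by K\"onig's Lemma, $T$
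has a path computable from $(T\oplus h)'$.

The first theorem concerns splitting off a transcendental. It passes through abelian groups, where
Riggs \cite{Ri15} proved the related result that decomposability is $\Sigma^1_1$-complete.

\begin{theorem}
\label{thm:split}
Each of the following properties of a computable field $F$ is $\Sigma^1_1$-complete, even among
locally rational fields:
\begin{enumerate}
\item $F=E(t)$ for some subfield $E$ and some $t$ transcendental over $E$;
\item $F\cong F(t)$;
\item $F\cong F(t_0,t_1,\ldots)$.
\end{enumerate}
Moreover, there is a computable field satisfying (3) in which no subfield $E$ as in (1) is
hyperarithmetic.
\end{theorem}
\begin{pf}
All three properties are $\Sigma^1_1$, and (3) implies (2), which implies (1). Given $T$, we build a
field that satisfies (3) if $T$ has a path and fails (1) otherwise.

Assign distinct primes $p_\sigma$ computably to the strings $\sigma\in\omega^{<\omega}$. Take a vector
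space over $\Q$ with basis $\set{e_\sigma}{\sigma\in T^*}$, and set $e_\sigma=0$ for $\sigma\notin T^*$.
Let $H$ be the subgroup generated by the elements
$$e_\sigma\qquad\text{and}\qquad\frac{e_\sigma-e_{\sigma n}}{p_{\sigma n}}
\qquad(\sigma\in T^*,\ n\in\omega).$$
Let $G$ be the direct sum of countably many copies of $H$, and let $F=\Q(G)$ be the fraction field of
the group algebra of $G$. The group $G$ is torsion-free and has a computable copy, uniformly in $T$, so
$F$ does too. Finitely generated subgroups of $G$ are free, so $F$ is locally rational.

Suppose that $f$ is a path through $T$. Call $\sigma$ \emph{large} if $\sigma(i)\geq f(i)$ for all
$i<|\sigma|$. Set $\chi(e_\sigma)=0$ when $\sigma$ is not large. For large $\sigma$, use the Chinese
Remainder Theorem and induction on length to choose a nonzero integer $\chi(e_\sigma)$ with
\begin{align*}
\chi(e_\sigma)&\equiv0\pmod{p_{\sigma n}}&&\text{for all }n<f(|\sigma|),\\
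\chi(e_\sigma)&\equiv\chi(e_\tau)\pmod{p_\sigma}&&\text{if $\tau$ is the immediate predecessor of }\sigma.
\end{align*}
Then $p_{\sigma n}$ divides $\chi(e_\sigma)-\chi(e_{\sigma n})$ in every case. The second line covers
the case where $\sigma n$ is large, the first covers the case where only $\sigma$ is large, and
otherwise both values are $0$. So $\chi$ extends to a nonzero homomorphism $H\to\Z$, and $\Z$ is a direct
summand of $H$. Hence $G\cong G\oplus\Z^{(\omega)}$, which gives (3).

Now suppose that $F=E(t)$ as in (1). Since $G$ generates $F$, some element of $G$ lies outside $E$. It
therefore has nonzero order at some irreducible polynomial of $E[t]$. This order function is computable
from the set $E$, and it restricts to a nonzero homomorphism $\chi$ from one of the copies of $H$ to $\Z$.
So $\chi(e_\sigma)\neq0$ for some $\sigma$. Choose $n$ such that $p_{\sigma n}$ does not divide
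$\chi(e_\sigma)$. Since $\chi(e_{\sigma n})\equiv\chi(e_\sigma)\pmod{p_{\sigma n}}$, we get
$\chi(e_{\sigma n})\neq0$, and in particular $\sigma n\in T^*$. Repeating this step, $E$ computes a path
through $T^*$.

This proves completeness. For the last claim, take a computable $T$ with a path but no hyperarithmetic path.
\qed\end{pf}

Subgroups of free groups are free, so for groups the question of embedding into the free object is no harder
than the question of isomorphism with it. For $K$, Proposition \ref{prop:genus} gives one obstruction to an
embedding, and that obstruction is visible in a finitely generated subfield. The next theorem shows that no
list of local obstructions can be complete.

\begin{theorem}
\label{thm:embed}
It is $\Sigma^1_1$-complete to decide whether a computable field embeds into $K$, even among fields whose
finitely generated subfields all embed into $K$. Moreover, some computable field embeds into $K$ but has no
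hyperarithmetic embedding into the standard copy of $K$.
\end{theorem}
\begin{pf}
Given $T$, start with $\Q(x_0,x_1,\ldots)$. For each $\sigma\notin T^*$, let
$$g_\sigma=\sum_{i<|\sigma|}\frac{x_i^2}{2^{i+1}(\sigma(i)+1)^2}\;-\;1,$$
and adjoin an independent generic point of the smooth affine quadric
$$w_1^2+\cdots+w_N^2=g_\sigma,\qquad N=4|\sigma|+8.$$
These quadrics are geometrically integral, and the resulting field $F$ is computable, uniformly in $T$.

Suppose that $\phi$ embeds $F$ into $K$. Regard $K$ as a subfield of $\R$ by sending the $z_i$ to a computable,
algebraically independent sequence of reals. From $\phi$ we can compute $h\in\omega^\omega$ with
$|\phi(x_i)|\leq h(i)+1$ for all $i$. For each initial segment $\sigma$ of $h$, the expression defining
$g_\sigma$ is negative at these real values, so it is not a sum of squares. Hence $\sigma\in T^*$, and $h$ is a
path through $T^*$.

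Conversely, let $f$ be a path through $T$. Embed $\Q(x_0,x_1,\ldots)$ into $k=\Q(t_0,t_1,\ldots)$ by
$$x_i=2^{i+1}(f(i)+1)(1+t_i^2).$$
If $\sigma\notin T^*$, then $\sigma(i)<f(i)$ for some $i<|\sigma|$. The $i$-th term in the sum defining
$g_\sigma$ becomes $c(1+t_i^2)^2$ for a rational number $c>1$, and
$$c(1+t_i^2)^2-1=(c-1)+2ct_i^2+ct_i^4.$$
So $g_\sigma$ is a sum of $|\sigma|+2$ positive rational multiples of squares in $k$. By Lagrange's theorem it is
a sum of $N$ squares. Each of our quadrics thus has a $k$-point, and projection from that point shows that its
function field over $k$ is purely transcendental. The function field over $k$ of the product of all these quadrics
contains $F$ and is isomorphic to $K$.

A finitely generated subfield of $F$ involves only finitely many $\sigma$. The same argument embeds it into $K$,
using any $f$ whose value $f(0)$ exceeds $\sigma(0)$ for all these $\sigma$. Finally, embeddability is
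$\Sigma^1_1$, and the last claim follows as in Theorem \ref{thm:split}.
\qed\end{pf}

Both constructions are uniform in an arbitrary tree $T$, computable or not. So the classes of countable fields
in Theorems \ref{thm:split} and \ref{thm:embed} are not Borel, and none of them is defined by a sentence of
$L_{\omega_1\omega}$. Since $K$ embeds into every field of infinite transcendence degree, the same holds for the
class of countable fields that are bi-embeddable with $K$.

\begin{thebibliography}{99}
\bibitem{R15}
J.\ Rickard, Is there a field $F$ which is isomorphic to $F(X,Y)$ but not to $F(X)$?,
question on MathOverflow.
\end{thebibliography}

\end{document}
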